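\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{asp}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\hn}{\hat\nu}
\newcommand{\Pp}{\Pi^{\phi}}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\begin{document}
\title[Critical superprocesses with transient motion]{Limit theorems for critical superprocesses with transient spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study critical superprocesses with an arbitrary transient motion having positive continuous densities, and a spatially dependent stable branching mechanism that equals $\kappa_\infty z^{1+\alpha}$ outside a compact set. Let $\gamma_0$ be the lowest stable index. Under an integrability condition on the ground state, the survival probability is regularly varying with index $-1/(\alpha\gamma_0)$, in place of the index $-1/(\gamma_0-1)$ known for ergodic motions. The rescaled total mass, conditioned on survival, converges to a law with Laplace transform $1-(1+\theta^{-\alpha})^{-1/(\alpha\gamma_0)}$. These results follow from a general theorem that needs no mixing assumption on the spine. For Brownian motion on $\R^d$, $d\ge3$, we find the exact survival asymptotics and the spatial conditional limit for all values of the parameters. Two further regimes occur when $d=3$. In one the survival probability has order $(t\log t)^{-1/2}$. In the other the scaling limit is the super-Brownian motion with a point source of Fleischmann and Mueller, possibly with an additional point catalyst.
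\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A critical Galton--Watson process $(Z_n)$ with finite variance survives $n$ generations with probability of order $1/n$, and given survival $Z_n/n$ is asymptotically exponential. These are the theorems of Kolmogorov \cite{Kol} and Yaglom \cite{Yag}. Zolotarev \cite{Zol} and Slack \cite{Sla} found the counterparts for infinite variance. If the offspring generating function is $s+(1-s)^{1+\alpha}l(1-s)$ with $\alpha\in(0,1]$ and $l$ slowly varying, then $P(Z_n>0)$ is regularly varying with index $-1/\alpha$. Moreover, the conditional Laplace transform of $P(Z_n>0)Z_n$ converges to $1-G_\alpha$, where
\[
G_\alpha(\theta):=(1+\theta^{-\alpha})^{-1/\alpha},\qquad\theta>0 .
\]

The same laws govern many spatial models. See \cite{AH,HHKW,CMS,HP} for particle systems and \cite{EP,RSZ} for superprocesses with finite variance. Ren, Song and Sun \cite{RSS} treated superprocesses with branching mechanism $-\beta(x)z+\kappa(x)z^{\gamma(x)}$ and an intrinsically ultracontractive motion. They showed that the lowest index $\gamma_0$ decides the outcome: Slack's theorem holds with $\gamma_0-1$ in place of $\alpha$. Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM} extended this to non-local and regularly varying branching. Both papers require the normalized mean semigroup to converge uniformly in the starting point. As noted in \cite{RSS}, their hypothesis excludes Brownian motion on $\R^d$.

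The basic example left out is a super-Brownian motion that is homogeneous outside a compact set, with mass creation inside the set tuned to the threshold of survival. Engl\"ander and Fleischmann \cite{EF} studied extinction in models with local mass creation, and Koralov \cite{Kor} studied the moments of related particle systems. Fleischmann and Mueller \cite{FM} constructed a version in which the set is a single point; see also \cite{GK}. In $\R^3$ their construction excludes finite variance. Fleischmann, Mueller and Vogt \cite{FMV} computed the growth of its mean and asked about the process itself, suggesting that it might die out although its mean grows.

In this paper we prove Kolmogorov and Yaglom theorems for such processes, first for general transient motions and then, in full, for Brownian motion in dimensions $d\ge3$. The answer differs from Slack's. For example, with quadratic branching and $d\ge4$ the survival probability has order $t^{-1/2}$ and not $t^{-1}$. The reason is that the process survives most cheaply by producing a large amount of mass early, some of which escapes and lives on far away.

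This mechanism is known in models with finitely many types, and we owe the picture to that literature. Vatutin \cite{Vat} found it in Bellman--Harris processes with long lifetimes, where the number of survivors has a Sibuya limit law; see also \cite{VT}. Limit laws of the form obtained below occur for decomposable processes in the work of Foster and Ney \cite{FN} and Zubkov \cite{Zub}. Random walks that branch at a single site can be reduced to Bellman--Harris processes \cite{HTV}. Our processes are irreducible and branch everywhere on a general state space, so they do not reduce to finitely many renewal equations.

\subsection{Model and results}
Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. The motion $\{\xi;\Pi_x\}$ is a Hunt process on $E$ with semigroup $(P_t)$. The branching mechanism is $\psi(x,z)=-\beta(x)z+\psi_0(x,z)$, where
\[
\psi_0(x,z)=\sigma(x)^2z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy),
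\]
and $\beta$, $\sigma$ and $\int(y\wedge y^2)\,n(\cdot,dy)$ are bounded Borel functions. We write $\psi_0(f)$ for $x\mapsto\psi_0(x,f(x))$, $\|f\|$ for the supremum norm, and $\|\mu\|$ for the mass of a measure. Let $P^\beta_tf(x)=\Pi_x[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t)]$. The $(\xi,\psi)$-superprocess $\{X;\bP_\mu\}$ satisfies $\bP_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)}$ for bounded $f\ge0$, where
\[
V_tf+\int_0^tP^\beta_{t-s}\psi_0(V_sf)\,ds=P^\beta_tf ;
\]
see \cite{Li}. With $v_t:=\lim_{\lambda\to\infty}V_t\lambda$ we have $\bP_\mu(\|X_t\|\ne0)=1-e^{-\mu(v_t)}$. Initial measures are always finite and non-zero.

\begin{asp}\label{a1}
$P_t$ has a density $p_t(x,y)$ with respect to $m$ that is strictly positive and continuous on $(0,\infty)\times E\times E$.
\end{asp}

\begin{asp}[Criticality]\label{a2}
There are a bounded continuous function $\phi>0$ and a non-zero Radon measure $\nu$ with $P^\beta_t\phi=\phi$ and $\nu P^\beta_t=\nu$. There is a compact set $K$ with $m(K)>0$ in which the spine spends infinite time almost surely, from every starting point. Here the \emph{spine} $\{\xi;\Pp_x\}$ is the Markov process with semigroup $f\mapsto\phi^{-1}P_t^\beta(\phi f)$.
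\end{asp}

\begin{asp}\label{a3}
$v_1$ is bounded, and $\sup_x\psi_0(x,z)/z\to0$ as $z\downarrow0$.
\end{asp}

The set $K$ may be enlarged, and the spine may be null recurrent. In \cite{RSS}, $\nu$ is the measure $\phi^*m$.

Fix $b>0$ and put $B=b\one_K$. The \emph{pruned process} $X^0$ is the superprocess with mechanism $\psi(x,z)+B(x)z$. We write $V^0$ and $v^0$ for its versions of $V$ and $v$. The averaged branching mechanism is
\[
\Psi(y):=\int_E\psi_0(x,y\phi(x))\,\nu(dx).
\]

\begin{asp}\label{a4}
(a) There is a function $h_t$, regularly varying with index $-p<0$, such that $v^0_t/h_t\to\omega$ locally uniformly, where $\omega$ and $1/\omega$ are locally bounded. We put $c:=\nu(B\omega)$.

(b) $\Psi$ is finite and regularly varying at $0$ with index $\gamma_0\in[1,2]$, and
\[
\inf_{D\text{ compact}}\ \limsup_{y\downarrow0}\frac1{\Psi(y)}\int_{D^c}\psi_0(y\phi)\,d\nu=0 .
\]

(c) $p(\gamma_0-1)<\gamma_0$.
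\end{asp}

Our first theorem transfers limit theorems from $X^0$ to $X$.

\begin{thm}\label{t1}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and that $\mu$ has compact support.
\begin{enumerate}
\item $\bP_\mu(\|X_t\|\ne0)\sim\mu(\phi)\,\Psi^{-1}(ch_t)$ as $t\to\infty$. This function is regularly varying with index $-p/\gamma_0$.
\item Let $f_t$ be Borel functions and $G\ge0$ a constant such that
\begin{equation}\label{test}
0\le f_t\le Cv^0_t,\qquad\sup_K\Big|\frac{V^0_sf_t}{v^0_t}-G\Big|\to0\quad\text{as }t\to\infty,\ s/t\to1 .
\end{equation}
Then $\bP_\mu\big[e^{-X_t(f_t)}\,\big|\,\|X_t\|\ne0\big]\to1-G^{1/\gamma_0}$.
\end{enumerate}
\end{thm}

In (2), $1-G$ is the limit of the conditional Laplace transform of $X^0_t(f_t)$. Thus the Yaglom limit of $X$ is a sum of $N$ independent copies of the Yaglom limit of $X^0$, where $N$ has the Sibuya law
\begin{equation}\label{sib}
E[s^N]=1-(1-s)^{1/\gamma_0}.
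\end{equation}
Condition (c) says exactly that the rate in (1) has a smaller exponent than Slack's rate. In the setting of \cite{RSS}, by contrast, $v^0_t$ decays exponentially.

We now turn to the stable mechanisms of \cite{RSS}, with a transient motion.

\begin{asp}\label{a5}
$\xi$ is conservative, and $\Gamma(x):=\Pi_x\int_0^\infty\one_K(\xi_s)ds$ is bounded. The mechanism has $\psi_0(x,z)=\kappa(x)z^{\gamma(x)}$, with $\kappa$ bounded, $\inf\kappa>0$, $\inf\gamma>1$ and $\gamma\le2$. Outside $K$ we have $\beta=0$, $\kappa=\kappa_\infty$ and $\gamma=1+\alpha$, for constants $\kappa_\infty>0$ and $\alpha\in(0,1]$.
\end{asp}

Under this assumption we put
\[
\gamma_0:=\operatorname*{ess\,inf}_m\gamma,\qquad h_t:=(\alpha\kappa_\infty t)^{-1/\alpha},\qquad C_X:=\int_{\{\gamma=\gamma_0\}}\kappa\phi^{\gamma_0}\,d\nu .
\]

\begin{thm}\label{t2}
Suppose that Assumptions \ref{a1}, \ref{a2} and \ref{a5} hold. Then $\nu(\beta)>0$, and the following hold for every $\mu$.
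\begin{enumerate}
\item If $\nu(\phi^{1+\alpha})<\infty$, then $\bP_\mu(\|X_t\|\ne0)\sim\mu(\phi)\Psi^{-1}(\nu(\beta)h_t)$, which is regularly varying with index $-1/(\alpha\gamma_0)$. If also $m(\gamma=\gamma_0)>0$, then
\[
\bP_\mu(\|X_t\|\ne0)\sim\mu(\phi)\big(\nu(\beta)h_t/C_X\big)^{1/\gamma_0}.
\]
\item If $\nu(\phi^{1+\alpha})<\infty$, then for $\theta>0$,
\[
\bP_\mu\big[e^{-\theta h_t\|X_t\|}\,\big|\,\|X_t\|\ne0\big]\to1-(1+\theta^{-\alpha})^{-1/(\alpha\gamma_0)} .
\]
\item If $\nu(\phi^{1+\alpha})=\infty$, then $\bP_\mu(\|X_t\|\ne0)=o(h_t^{1/(1+\alpha)})$.
\end{enumerate}
\end{thm}

For constant $\gamma$, therefore, $h_t^{-1/\gamma}\bP_\mu(\|X_t\|\ne0)\to\mu(\phi)(\nu(\beta)/C_X)^{1/\gamma}$ whether $C_X$ is finite or not. No heat kernel estimate, symmetry or ergodicity is assumed. Examples are given in Subsection \ref{s:ex}.

Finally, let $\xi$ be Brownian motion on $\R^d$, $d\ge3$, with generator $\Delta$. Under Assumptions \ref{a2} and \ref{a5}, $\phi$ is harmonic outside $K$, and it vanishes at infinity by Lemma \ref{l:bg}. We normalize it by $\phi(x)\sim|x|^{2-d}$ and take $\nu=\phi\,dx$. Then $\nu(\beta)=4\pi$ when $d=3$. Put $\gamma_*:=2/(2-\alpha)$. Exactly one of the following cases occurs:
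\begin{itemize}
\item[(I)] $d\ge4$, or $d=3$ and $\gamma_0<\gamma_*$;
\item[(II)] $d=3$ and $\gamma_0=2$;
\item[(III)] $d=3$, $\alpha<1$ and $\gamma_0\ge\gamma_*$.
\end{itemize}
Define $\Psi_K(y):=\int_K\psi_0(y\phi)d\nu$ and the rescaled process
\[
X^{(t)}_s(f):=h_t\int f(x/\sqrt t)\,X_{st}(dx).
\]
Let $\mathcal V_sf$ be the solution of $\partial_sw=\Delta w-\alpha^{-1}w^{1+\alpha}$ with $w_0=f$. In case (III) we also need the kernel
\begin{equation}\label{q}
q_s(y,z):=|y||z|\,p_s(y,z)+\frac{1}{4\pi\sqrt{\pi s}}\,e^{-(|y|+|z|)^2/4s}
\end{equation}
and the equation
\begin{equation}\label{lim}
\begin{split}
u_s(y)={}&\int q_s(y,z)g(z)\frac{dz}{|z|^2}-\frac1\alpha\int_0^s\!\!\int q_{s-r}(y,z)u_r(z)^{1+\alpha}\frac{dz}{|z|^{2+\alpha}}\,dr\\
&-\Lambda\int_0^sq_{s-r}(y,0)\,u_r(0)^{\gamma_0}\,dr .
\end{split}
\end{equation}
Here $\Lambda:=(\alpha\kappa_\infty)^{-\gamma_0/2}C_X$ if $\gamma_0=\gamma_*$, and $\Lambda:=0$ otherwise. We will show that for $0\le g\le C(1+|\cdot|)$ there is a unique solution $u[g]\ge0$ that is $O(1+|y|)$ on bounded time intervals. We will also show that $A:=\sup_{\theta>0}u_1[\,\theta|\cdot|\,](0)$ lies in $(0,\infty)$.

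\begin{thm}\label{t3}
Let $\xi$ be Brownian motion on $\R^d$, $d\ge3$, and suppose that Assumptions \ref{a2} and \ref{a5} hold.
\begin{enumerate}
\item For every $\mu$, $\bP_\mu(\|X_t\|\ne0)\sim\mu(\phi)a_t$, where
\[
a_t=\begin{cases}
\Psi^{-1}(\nu(\beta)h_t)&\text{in case (I) with }d\ge4,\\
\Psi_K^{-1}(4\pi h_t)&\text{in case (I) with }d=3,\\
\sqrt2\,\kappa_\infty^{-1}(t\log t)^{-1/2}&\text{in case (II)},\\
A\,h_t\sqrt t&\text{in case (III)}.
\end{cases}
\]
The index of regular variation of $a_t$ is $-\max\{\frac1{\alpha\gamma_0},\frac1\alpha-\frac{d-2}2\}$.
\item Under $\bP_\mu(\cdot\mid\|X_t\|\ne0)$, $X^{(t)}_1$ converges in law to a non-zero finite random measure $Z$. For bounded continuous $f\ge0$,
\[
1-E[e^{-Z(f)}]=\begin{cases}(\mathcal V_1f(0))^{1/\gamma_0}&\text{in cases (I) and (II)},\\ A^{-1}u_1[\,|\cdot|f\,](0)&\text{in case (III)}.\end{cases}
\]
\item Choose $X_0$ so that $X^{(t)}_0=\mu$, where $\mu$ has compact support in $\R^d\setminus\{0\}$. In cases (I) and (II), for each $s$, $X^{(t)}_s$ converges in law to the state at time $s$ of the super-Brownian motion with cumulant semigroup $\mathcal V$. In case (III), the finite-dimensional distributions of $X^{(t)}$ converge to those of the superprocess $Y$ with cumulant semigroup $f\mapsto u_s[\,|\cdot|f\,]/|\cdot|$. Moreover, $P(Y_s\ne0)\to0$ as $s\to\infty$.
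\end{enumerate}
\end{thm}

In cases (I) and (II), $Z$ is a sum of $N$ independent super-Brownian clusters started at the origin, with $N$ as in \eqref{sib}.

When $\Lambda=0$, equation \eqref{lim} for $u/|\cdot|$ is the log-Laplace equation of \cite{FM} with point-interaction parameter zero. So part (3) obtains that process as a scaling limit of ordinary superprocesses and, for this parameter, confirms the extinction suggested in \cite{FMV}. It also shows that in the finite variance case, which \cite{FM} excludes, the point source disappears in the limit. When $\Lambda>0$ the origin is in addition a branching catalyst, as in the one-dimensional model of \cite{DF}.

We do not treat Brownian motion in dimensions $1$ and $2$, nor the range $p(\gamma_0-1)\ge\gamma_0$ in Theorem \ref{t1}.

\subsection{Methods and overview}
The proof in \cite{RSS} shows that $v_t/\phi$ becomes constant uniformly on $E$, which is false here. We use instead the approximation $v_t\approx v^0_t+a_t\phi$. The difference $v_t-v^0_t$ is fed on $K$ at rate $Bv^0_t$ and is depleted by branching. Balancing the two against $\nu$ gives $\Psi(a_t)=ch_t$.

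To justify this we sample the spine with a clock that runs only on $K$. The sampled chain is uniformly ergodic, however slowly the spine mixes. Its Poisson equation gives a supersolution, and convexity gives a matching subsolution. The balance must also be reached in time $o(t)$. The key observation is that this needs no further hypothesis: long excursions of the spine would make the pruned process survive, so their probability is controlled by $h_t$. In case (III) the balance is not reached in time $o(t)$, and we pass to the limit in the rescaled equation.

Section \ref{s:pre} contains the comparison principle and the estimates for the spine. The three theorems are proved in Section \ref{s:pf}. The appendix contains examples and the heat kernel estimates for case (III). The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}\label{s:pre}
Assumptions \ref{a1}--\ref{a3} are in force throughout this section.

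\subsection{Comparison}
The function $\psi_0(x,\cdot)$ is convex and superadditive, and it is Lipschitz on bounded sets uniformly in $x$. For $\lambda\ge1$,
\begin{equation}\label{scal}
\lambda\psi_0(x,z)\le\psi_0(x,\lambda z)\le\lambda^2\psi_0(x,z).
\end{equation}
Put $F_y:=\psi_0(y\phi)/\phi$. Then $F_y/y$ increases with $y$, and $\|F_y\|/y\to0$ as $y\downarrow0$.

For bounded Borel functions $W$ and $H$ on $[0,r]\times E$, we write $\partial W=(L+\beta)W+H$ to mean
\[
W_s=P^\beta_sW_0+\int_0^sP^\beta_{s-u}H_u\,du .
\]
As usual, bounded potentials can be moved between $\beta$ and $H$. If $W\ge0$ and $\partial W=(L+\beta)W-\psi_0(W)+H$, we call $H$ the \emph{forcing} of $W$. Thus $V_sf$ has forcing $0$, and $V^0_sf$ has forcing $-BV^0_sf$.

\begin{lem}\label{l:cmp}
If $W,W'$ have forcings $H\le H'$ and $W_0\le W_0'$, then $W\le W'$.
\end{lem}
\begin{proof}
The difference $W'-W$ solves a linear equation with a bounded potential, a non-negative source and a non-negative initial value. Apply the Feynman--Kac formula.
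\end{proof}

The lemma applies to any mechanism of our class, in particular to the pruned one. It gives $V^0_sf\le V_sf\le P^\beta_sf$, $V_s(\lambda f)\le\lambda V_sf$ for $\lambda\ge1$, and $V_s(f+g)\le V_sf+P^\beta_sg$. Also $v_{t+s}=V_sv_t\le v_t$ for $t\ge1$, and likewise for $v^0$.

Relative to the pruned mechanism, $V_sf$ has forcing $BV_sf$, while $V^0_sf+M\phi$ has forcing at least $MB\phi$. Hence
\begin{equation}\label{split}
V_sf\le M\phi\text{ on $K$ for all }s\le r\quad\Longrightarrow\quad V_rf\le V^0_rf+M\phi .
\end{equation}
In particular, with $M(t):=\sup_Kv_t/\phi$,
\begin{equation}\label{splitv}
v_{t+r}\le v^0_r+M(t)\phi,\qquad t,r\ge1 .
\end{equation}

\subsection{Returns of the spine}
The measure $\hn:=\phi\nu$ is invariant for the spine. Given the spine, let $\tau_1<\tau_2<\cdots$ be the rings of a Poisson clock with rate $B(\xi_s)$. They are all finite by Assumption \ref{a2}. Define
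\[
Uk(x):=\Pp_x\int_0^{\tau_1}k(\xi_s)\,ds,\qquad R\chi(x):=U(B\chi)(x)=\Pp_x[\chi(\xi_{\tau_1})].
\]
Note that $UB=1$ and $\phi\,Uk=\int_0^\infty P^{\beta-B}_s(\phi k)\,ds$.

\begin{lem}\label{l:ret}
\begin{enumerate}
\item For compact $D$, the function $U\one_D$ is bounded, and $\sup_D\Pp_\cdot(\tau_j>r)\to0$ as $r\to\infty$ for each $j$.
\item There are a probability $\rho$ on $K$ and $\vartheta<1$ with $\|R^j\chi-\rho(\chi)\|\le C\vartheta^j\|\chi\|$ for all $j\ge0$ and bounded $\chi$.
\item $\rho=B\hn/\hn(B)$, and $\hn(k)=\hn(B)\rho(Uk)$ for $k\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
For bounded $w\ge0$, the function $P^\beta_tw=\sup_{\delta<t}e^{-\|\beta\|\delta}P_\delta P^\beta_{t-\delta}w$ is lower semicontinuous by Fatou's lemma. So $\Pp_\cdot[w(\xi_t)]$ is lower semicontinuous. Applying this also to $\|w\|-w$ shows that it is continuous. Now
\[
\Pp_x(\tau_1>r+1)\le\Pp_x\big[\Pp_{\xi_1}(\tau_1>r)\big],
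\]
and Dini's theorem gives the second claim in (1) for $j=1$. Since $\xi_{\tau_i}\in K$, it follows for all $j$.

For $\lambda\in[0,1]$, let $Q^\lambda_s$ and $U_\lambda$ be the semigroup and the potential kernel of the spine killed at rate $B+\lambda$. By Assumption \ref{a1} there is $\varepsilon>0$, independent of $\lambda$, with $\int_0^1Q^\lambda_sB\,ds\ge\varepsilon\one_D$. Applying $U_\lambda$ gives
\begin{equation}\label{dom}
\varepsilon U_\lambda\one_D\le U_\lambda B\le1,
\end{equation}
which completes (1).

Assumption \ref{a1} also gives $R(x,dy)\ge\varepsilon'\one_K(y)m(dy)$ for $x\in K$, with $\varepsilon'>0$. Since $R(x,K)=1$ for all $x$, (2) follows from Doeblin's theorem.

Invariance of $\hn$ and the resolvent identity give $\hn=\lambda\hn U_\lambda+(B\hn)U_\lambda$ for $\lambda>0$. Evaluate this at $B$ and let $\lambda\downarrow0$. Since $U_\lambda B\uparrow1$, we get $\lambda\hn(U_\lambda B)\to0$. By \eqref{dom}, $\lambda\hn(U_\lambda\one_D)\to0$ for every compact $D$. Hence $\hn=(B\hn)U$. Thus $B\hn$ is non-zero and $R$-invariant, and (3) follows.
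\end{proof}

We measure the length of excursions by
\[
\Sigma(s):=\hn(B)\,\Pp_\rho(\tau_1>s)=\nu(BP_s^{\beta-B}\phi),\qquad\ell(r):=\frac1r\int_0^r\Sigma(s)\,ds .
\]
Then $\ell(r)\to0$, and $\ell(\delta r)\le\ell(r)/\delta$ for $\delta\le1$. Under $\Pp_\rho$ the increments of $(\tau_j)$ are identically distributed. Truncating each at $r$ and using Markov's inequality gives
\begin{equation}\label{taun}
\Pp_\rho(\tau_n>r)\le Cn\,\ell(r).
\end{equation}

\subsection{The spine with slow killing}
Write $e_k(s):=\exp\{-\int_0^sk(\xi_u)du\}$. In this subsection $k$ and $g$ are bounded and non-negative, and $C$ does not depend on them.

\begin{lem}\label{l:poi}
Suppose that $Uk$ and $Ug$ are bounded, $y>0$ and $\hn(g)\le y\hn(k)$. Then there are bounded functions $Y$ and $g'\ge g$ such that
\[
y\le Y\le y+C(\|Ug\|+y\|Uk\|),
\]
and $\phi Y$ is a time-independent solution of $\partial W=(L+\beta)W+\phi(g'-yk)$. Moreover, $\Pp_x\int_0^\infty e_k(s)g(\xi_s)ds\le Y(x)$.
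\end{lem}
\begin{proof}
Put $g'=g+\lambda B$, where $\lambda=(y\hn(k)-\hn(g))/\hn(B)$. By Lemma \ref{l:ret}(3), $0\le\lambda\le y\|Uk\|$. The function $w=U(g'-yk)$ has $\rho(w)=0$ and $\|w\|\le\|Ug\|+2y\|Uk\|$. So $z=\sum_{j\ge0}R^jw$ converges and $\|z\|\le C\|w\|$.

We have $z=U(g'-yk+Bz)$. By the Markov property, $\phi z$ is a time-independent solution of $\partial W=(L+\beta-B)W+\phi(g'-yk+Bz)$. Take $Y=y+\|z\|+z$. For the last claim, write $g'-yk=-kY+[g'+k(Y-y)]$, note that the bracket is at least $g$, and apply the Feynman--Kac formula.
\end{proof}

\begin{lem}\label{l:dec}
For each compact $D$ there is a function $\varepsilon_D(r)\to0$ as $r\to\infty$ such that, whenever $Uk$ is bounded and $\hn(k)>0$,
\[
\sup_{x\in D}\Pp_x[e_k(r)]\le\varepsilon_D(r)+C\Big(\frac{(1+\|Uk\|)\,\ell(r)}{\hn(k)}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Lemma \ref{l:poi} with $y=1$ and $g=B\hn(k)/\hn(B)$ gives
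\[
n\,\Pp_x[e_k(\tau_n)]\le\sum_{j\ge1}\Pp_x[e_k(\tau_j)]=\Pp_x\int_0^\infty e_k(s)B(\xi_s)\,ds\le\frac{C(1+\|Uk\|)}{\hn(k)} .
\]
By Lemma \ref{l:ret}(2) and \eqref{taun}, for every $j$,
\[
\Pp_x(\tau_n>r)\le\Pp_x(\tau_j>r/2)+C\vartheta^j+Cn\ell(r).
\]
By Lemma \ref{l:ret}(1), we can choose $j=j(r)$ so that the first two terms tend to $0$ uniformly on $D$. Now use $\Pp_x[e_k(r)]\le\Pp_x[e_k(\tau_n)]+\Pp_x(\tau_n>r)$ and optimize over $n$.
\end{proof}

\begin{lem}\label{l:low}
Suppose that, as $t\to\infty$, $\|k_t\|\to0$, $0<\hn(k_t)\to0$, $r_t\to\infty$ and $\ell(r_t)=o(\hn(k_t))$. Let $\chi\ge0$ be bounded on $K$. Then for every $x$,
\[
\liminf_{t\to\infty}\ \hn(k_t)\,\Pp_x\int_0^{r_t}e_{k_t}(s)(B\chi)(\xi_s)\,ds\ge\hn(B\chi).
\]
\end{lem}
\begin{proof}
We drop the index $t$ and may assume $\rho(\chi)>0$. Constants may depend on $\chi$. Put $\bar k=\hn(k)/\hn(B)=\Pp_\rho\int_0^{\tau_1}k(\xi_s)ds$. The expectation in the statement is
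\[
J(x)=\Pp_x\sum_{j\ge1}\one_{\{\tau_j\le r\}}e_k(\tau_j)\chi(\xi_{\tau_j}).
\]
Split $[0,\tau_j]$ at the rings of the clock and apply Lemma \ref{l:ret}(2). This gives
\[
\Pp_\rho\Big[\chi(\xi_{\tau_j})\int_0^{\tau_j}k(\xi_s)ds\Big]\le\bar k\sum_{i=1}^j\big(\rho(\chi)+C\vartheta^{j-i}\big)\le\bar k\rho(\chi)(j+C).
\]
By Jensen's inequality, $\Pp_\rho[e_k(\tau_j)\chi(\xi_{\tau_j})]\ge\rho(\chi)e^{-\bar k(j+C)}$.

Fix $\lambda>0$ and let $n=\lfloor\lambda/\bar k\rfloor$. Define $J'$ as $J$, but with $r/2$ in place of $r$ and with the sum restricted to $j\le n$. Then $\bar kJ'\le C\lambda$, and by \eqref{taun},
\[
\bar k\rho(J')\ge\rho(\chi)\,\bar k\sum_{j\le n}e^{-\bar k(j+C)}-C\bar kn^2\ell(r)\longrightarrow\rho(\chi)(1-e^{-\lambda}).
\]
For fixed $i$, the Markov property at $\tau_i$ gives
\[
\bar kJ(x)\ge\bar k\,\Pp_x\big[\one_{\{\tau_i\le r/2\}}e_k(\tau_i)J'(\xi_{\tau_i})\big]\ge\bar k\rho(J')-C\lambda\vartheta^i-o(1).
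\]
Let $t$, then $i$, then $\lambda$ tend to infinity.
\end{proof}

\begin{lem}\label{l:up}
Let $k,g,y$ be as in Lemma \ref{l:poi}, with $yk\le F_y$. Let $w\ge0$ be bounded, and suppose that $0\le f\le w+M\phi$ and $BV^0_sw\le\phi g$ for all $s\le r$. Then
\[
V_rf\le V^0_rw+\phi\,\big\{y+C(\|Ug\|+y\|Uk\|)+M\,\Pp_\cdot[e_k(r)]\big\}.
\]
\end{lem}
\begin{proof}
Take $Y$ and $g'$ from Lemma \ref{l:poi}. Put $Z_s=M\Pp_\cdot[e_k(s)]$ and $W_s=V^0_sw+\phi(Y+Z_s)$. Then $W_0\ge f$, and the forcing of $W$ is
\[
\big[\psi_0(W)-\psi_0(V^0w)-\phi k(y+Z)\big]+\big[\phi g'-BV^0w\big].
\]
The second bracket is non-negative. So is the first, because $Y\ge y$ gives
\[
\psi_0(W)-\psi_0(V^0w)\ge\psi_0(\phi(Y+Z))\ge\phi(Y+Z)F_y/y .
\]
Apply Lemma \ref{l:cmp}.
\end{proof}

\section{Proofs}\label{s:pf}
\subsection{Proof of Theorem \ref{t1}}
We deduce the theorem from the following proposition, which will also cover cases (I) and (II) of Theorem \ref{t3}. Its proof is given afterwards.

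\begin{prop}\label{p:main}
Suppose that Assumptions \ref{a1}--\ref{a3} and \ref{a4}(a) hold. Let $\gamma_0\ge1$, and let $a_t\to0$ be regularly varying with $h_t=o(a_t)$. Suppose that there are Borel sets $D_t$ such that, as $t\to\infty$,
\begin{itemize}
\item[(C1)] $\sup_{D_t}v^0_{t/2}/\phi=o(a_t)$ and $\|U(F_{a_t}\one_{D_t})\|=o(a_t)$;
\item[(C2)] $\hn(F_{\theta a_t}\one_{D_t})\sim c\,\theta^{\gamma_0}h_t$ for every $\theta>0$;
\item[(C3)] $\hn\big(F_{a_t}\one_{D_t^c}\one_{\{F_{a_t}>a_t/t\}}\big)=o(h_t)$;
\item[(C4)] $\ell(t)=o(h_t/a_t)$.
\end{itemize}
Then $v_t/a_t\to\phi$ pointwise, and $v_t\le v^0_{t/2}+Ca_t\phi$ for large $t$. If $f_t$ satisfies \eqref{test}, then $V_tf_t/a_t\to G^{1/\gamma_0}\phi$ pointwise, and for large $t$,
\begin{equation}\label{close}
V_sf_t\le V^0_sf_t+Ca_t\phi,\qquad s\ge0 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $a_t=\Psi^{-1}(ch_t)$, which is regularly varying with index $-p/\gamma_0$. By dominated convergence $\Psi(y)=o(y)$, so $h_t=o(a_t)$.

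For a fixed compact set in place of $D_t$, (C1) follows from Assumption \ref{a4}(a), Lemma \ref{l:ret}(1) and $\|F_y\|=o(y)$. By Assumption \ref{a4}(b), we can let compact sets $D_t$ grow so slowly that (C1) still holds and
\begin{equation}\label{out}
\hn(F_{a_t}\one_{D_t^c})=o(h_t).
\end{equation}
This gives (C3). Since $\hn(F_y)=\Psi(y)$, it also gives (C2), by \eqref{scal}.

It remains to check (C4). Fix $\lambda\ge1$, and put $y=\lambda a_s$ and $k=F_y/y$. Since $V^0_u(y\phi)\le y\phi$, the Feynman--Kac formula gives
\[
v^0_s\ge V^0_s(y\phi)\ge y\phi\,\Pp_\cdot[e_k(s);\tau_1>s].
\]
Integrating against $B\nu$, we get
\[
\hn(B)\,\Pp_\rho[e_k(s);\tau_1>s]\le\nu(Bv^0_s)/y .
\]
Write $k=k_1+k_2$ with $k_1=k\one_{D_s}$, and put $I_i=\int_0^{\tau_1}k_i(\xi_u)du$. On $\{\tau_1>s\}$, either $e_k(s)\ge e^{-2}$, or $I_1>1$, or $I_2>1$. By the Markov property, $\Pp_\rho[I_1^2]\le2\|Uk_1\|\rho(Uk_1)$. Also $\Pp_\rho[I_2]=\rho(Uk_2)$. Therefore
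\[
\Sigma(s)\le\frac{e^2\nu(Bv^0_s)}{y}+2\|Uk_1\|\hn(k_1)+\hn(k_2)=\Big(\frac{e^2c}\lambda+o(1)\Big)\frac{h_s}{a_s},
\]
where we used (C1), (C2), \eqref{out} and \eqref{scal}. As $\lambda$ is arbitrary, $\Sigma(s)=o(h_s/a_s)$. By Assumption \ref{a4}(c), the index $-p(\gamma_0-1)/\gamma_0$ of $h_s/a_s$ exceeds $-1$. Karamata's theorem \cite[Proposition 1.5.8]{BGT} now gives (C4).

We have $V_tf_t\le v_t\le Ca_t$ on the support of $\mu$. So Proposition \ref{p:main} and bounded convergence give $\mu(v_t)\sim\mu(\phi)a_t$, and
\begin{equation}\label{ratio}
\bP_\mu\big[1-e^{-X_t(f_t)}\,\big|\,\|X_t\|\ne0\big]=\frac{1-e^{-\mu(V_tf_t)}}{1-e^{-\mu(v_t)}}\to G^{1/\gamma_0}.
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
By (C4) we can choose $r_t\to\infty$ with $r_t=o(t)$ and $\ell(r_t)=o(h_t/a_t)$.

Step 1: an upper bound over a time window. Fix $\theta>0$, and put $y=\theta a_t$ and $k=F_y\one_{D_t}/y$. Then $\|Uk\|\to0$ and $y\hn(k)\sim c\theta^{\gamma_0}h_t$. By Lemma \ref{l:dec}, $\Pp_\cdot[e_k(r_t)]\to0$ locally uniformly. Let $f,w,M,g$ and $r\ge r_t$ depend on $t$, with $f\le w+M\phi$ and $BV^0_sw\le\phi g$ for $s\le r$. Suppose that $g$ vanishes outside $K$, that $\|g\|=O(h_t)$, and that $\limsup\hn(g)/h_t<c\theta^{\gamma_0}$. Then Lemma \ref{l:up} gives, locally uniformly,
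\begin{equation}\label{win}
V_rf\le V^0_rw+\phi\,\{(\theta+o(1))a_t+o(1)M\}.
\end{equation}

Step 2: the upper bound for $v_t$. Fix $\delta\in(0,1/2)$ and $\theta$ with $\theta^{\gamma_0}>(1-2\delta)^{-p}$. By \eqref{splitv}, we may apply \eqref{win} with
\[
f=v_{(1-\delta)t},\quad w=v^0_{(1-2\delta)t},\quad M=M(\delta t),\quad r=\delta t,\quad g=Bw/\phi .
\]
Since $w=O(h_t)$ locally uniformly, we obtain
\[
\sup_Dv_t/\phi\le(\theta+o(1))a_t+o(1)M(\delta t)
\]
for each compact $D$. Take $D=K$ first. The ratio $M(t)/a_t$ is locally bounded for large $t$, and $a_{\delta t}/a_t$ is bounded. Iterating the inequality shows that $M(t)=O(a_t)$. Hence $\limsup v_t/a_t\le\theta\phi$, and we may let $\delta\downarrow0$ and $\theta\downarrow1$. The bound $v_t\le v^0_{t/2}+Ca_t\phi$ follows from \eqref{splitv}.

Step 3: the upper bound for $V_tf_t$. For all $s$ we have $V_sf_t\le CV_sv_t\le Cv_t$. So \eqref{split} gives \eqref{close}. Given $\varepsilon>0$, apply \eqref{win} with
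\[
f=V_{t-r_t}f_t,\quad w=V^0_{t-r_t}f_t,\quad M=Ca_t,\quad r=r_t,\quad g=(G+\varepsilon)h_tB\omega/\phi,
\]
and $\theta^{\gamma_0}=G+2\varepsilon$. Letting $\varepsilon\downarrow0$ gives $\limsup V_tf_t/a_t\le G^{1/\gamma_0}\phi$.

Step 4: the lower bounds. We may assume $G>0$. Fix $\varepsilon\in(0,1)$, and put
\[
y=G^{1/\gamma_0}a_t,\qquad g=(1-\varepsilon)^2Gh_tB\omega/\phi,\qquad yk=F_{(1+\varepsilon)y}\one_{D_t}+\varepsilon F_{y/\varepsilon}\one_{D_t^c}.
\]
For $0\le s\le r_t$, define
\[
w_s=V^0_{t-r_t+s}f_t,\qquad J_s=\Pp_\cdot\int_0^se_k(u)g(\xi_u)\,du,\qquad W_s=(1-\varepsilon)w_s+\phi J_s .
\]
By (C2), $\hn(g)\le(1-\varepsilon)y\,\hn(k\one_{D_t})$ for large $t$. Lemma \ref{l:poi}, applied to $k\one_{D_t}$ at level $(1-\varepsilon)y$, gives $J_s\le(1-\varepsilon)y+o(a_t)\le y$.

The forcing of $W$ is
\[
\big[\psi_0(W)-(1-\varepsilon)\psi_0(w)-k\phi J\big]+\big[\phi g-(1-\varepsilon)Bw\big].
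\]
For large $t$ the second bracket is non-positive, by \eqref{test}. The first bracket is a convex function of $J$, so it suffices to check its sign at $J=0$ and at $J=y$.
\begin{itemize}
\item At $J=0$ it is non-positive by \eqref{scal}.
\item At $J=y$ and on $D_t$, it is non-positive because $w\le v^0_{t/2}\le\varepsilon y\phi$.
\item At $J=y$ and off $D_t$, it is non-positive by convexity:
\[
\psi_0((1-\varepsilon)w+y\phi)\le(1-\varepsilon)\psi_0(w)+\varepsilon\psi_0(y\phi/\varepsilon).
\]
\end{itemize}
Since $W_0\le V_{t-r_t}f_t$, Lemma \ref{l:cmp} gives $V_tf_t\ge\phi J_{r_t}$.

By \eqref{scal}, (C2) and (C3), we have $k\le k'+C/t$ for a function $k'\ge0$ with $\|k'\|\to0$ and $y\hn(k')\sim(1+\varepsilon)^{\gamma_0}Gch_t$. The term $C/t$ costs at most a factor $e^{-Cr_t/t}\to1$ in $J_{r_t}$. Lemma \ref{l:low} with $\chi=\omega/\phi$ yields
\[
\liminf_{t\to\infty}J_{r_t}/y\ge(1-\varepsilon)^2(1+\varepsilon)^{-\gamma_0}.
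\]
Let $\varepsilon\downarrow0$. The same argument, with $v_s$ and $v^0_s$ in place of $V_sf_t$ and $V^0_sf_t$ and with $G=1$, gives $\liminf v_t/a_t\ge\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Suppose that Assumptions \ref{a1}, \ref{a2} and \ref{a5} hold. With $\kappa_0=\inf\kappa$ and $\gamma_1=\inf\gamma$, we have $\psi(x,z)\ge\kappa_0z^{\gamma_1}-(\|\beta\|+\kappa_0)z$. Comparison with the corresponding ordinary differential equation shows that $v_1$ is bounded, as in \cite[Proposition 3.1]{RSS}. So Assumption \ref{a3} holds.

From now on we take $b=\|\beta\|+\kappa_\infty\|v_1\|^\alpha$, so that $0\le B-\beta\le2B$. Let $V^\infty$ be the cumulant semigroup for the motion $\xi$ and the mechanism $\psi_\infty(z)=\kappa_\infty z^{1+\alpha}$. Then $V^\infty_s\lambda\uparrow h_s$ as $\lambda\to\infty$, and
\begin{equation}\label{hom}
V^\infty_s(\theta h_t)=h_t(\theta^{-\alpha}+s/t)^{-1/\alpha}.
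\end{equation}

\begin{lem}\label{l:bg}
\begin{enumerate}
\item $\phi\le C\Gamma$, and $C^{-1}h_t\le v^0_t\le h_{t-1}$ for large $t$.
\item $|V^0_sf-V^\infty_sf|\le C\|f\|\Gamma$ for $0\le f\le1$ and $s\ge0$.
\item Assumption \ref{a4}(a) holds with $p=1/\alpha$ and $c=\nu(\beta)$.
\item If $0\le f_t\le Ch_t$, and $V^\infty_sf_t/h_t\to G$ locally uniformly as $t\to\infty$ and $s/t\to1$, then \eqref{test} holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $UB=1$, we have $\phi=\int_0^\infty P^{\beta-B}_s(B\phi)ds\le C\Gamma$. The pruned mechanism is at least $\psi_\infty(z)$ for $z\le\|v_1\|$, so $v^0_{1+t}\le V^\infty_t\|v_1\|\le h_t$. If $h_t\le1$, then the Feynman--Kac formula and Jensen's inequality give
\[
v^0_t\ge V^0_t(h_t)\ge h_t\exp\{-t\kappa_\infty h_t^\alpha-C\|\Gamma\|\}=C^{-1}h_t .
\]

(2) The difference solves a linear equation for $\xi$ with zero initial value, a non-positive potential, and a source bounded in modulus by $C\|f\|\one_K$.

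(3) and (4). Put $\omega=\Pi_\cdot[\exp\int_0^\infty(\beta-B)(\xi_s)ds]$, so that $e^{-2b\|\Gamma\|}\le\omega\le1$. Then $1-\omega=\phi\,U((B-\beta)/\phi)$. Lemma \ref{l:ret}(3) gives $\nu(B(1-\omega))=\nu(B-\beta)$, that is, $\nu(B\omega)=\nu(\beta)$.

As in Lemma \ref{l:ret}, $P_r$ maps bounded functions to continuous ones. By Dini's theorem, $P_r\Gamma\downarrow0$ locally uniformly, and for fixed $r$ the laws $P_r(x,\cdot)$ are tight for $x$ in a compact set. Also $0\le P^{\beta-B}_r1-\omega\le2bP_r\Gamma$.

Let $f_t$ be as in (4). For fixed $r$, part (2) gives
\[
V^0_sf_t=P^{\beta-B}_rV^0_{s-r}f_t+o(h_t)=P_r^{\beta-B}V^\infty_{s-r}f_t+O(h_tP_r\Gamma)+o(h_t).
\]
Letting $t\to\infty$ with $s/t\to1$, and then $r\to\infty$, we get $V^0_sf_t/h_t\to G\omega$ locally uniformly.

In particular $V^0_t(\theta h_t)/h_t\to G_\alpha(\theta)\omega$, and $G_\alpha(\theta)\uparrow1$ as $\theta\to\infty$. On the other hand,
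\[
V^0_t(\theta h_t)\le v^0_t\le P_r^{\beta-B}v^0_{t-r}\le h_{t-r-1}P^{\beta-B}_r1 .
\]
So $v^0_t/h_t\to\omega$ locally uniformly. Together with (1), this proves (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(1) and (2)]
The measure $\nu=\nu P^\beta_1$ is equivalent to $m$. Transience gives $m(K^c)>0$, so $\gamma_0\le1+\alpha$, and Assumption \ref{a4}(c) holds.

We use \cite[Lemma 2.6]{RSS}: for a finite non-zero measure $\varrho$, the function $\int y^{\gamma(x)}\varrho(dx)$ is regularly varying at $0$ with index $\operatorname{ess\,inf}_\varrho\gamma$. With $\varrho=\kappa\phi^\gamma\nu$, this shows that $\Psi$ has index $\gamma_0$. By dominated convergence, $\Psi(y)/y^{\gamma_0}\to C_X$. For $D\supset K$,
\[
\frac1{\Psi(y)}\int_{D^c}\psi_0(y\phi)\,d\nu\le\frac{\nu(\phi^{1+\alpha}\one_{D^c})}{\nu(\phi^{1+\alpha}\one_{K^c})},
\]
so Assumption \ref{a4}(b) holds.

By \eqref{hom} and Lemma \ref{l:bg}(4), $f_t=\theta h_t$ satisfies \eqref{test} with $G=G_\alpha(\theta)$. Now apply Theorem \ref{t1}. Its proof works here for every finite $\mu$, because $v_t\le h_{t/2-1}+Ca_t\phi\le Ca_t$ on all of $E$.
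\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(3)]
Fix $\theta>0$. Put
\[
g=(\|\beta\|+1)\one_K/\phi,\qquad k=\tfrac{\alpha}{1+\alpha}\,\theta^{1+\alpha}\kappa_\infty\phi^\alpha\one_{D\setminus K},
\]
where the compact set $D$ is so large that $\hn(k)\ge\hn(g)$. Take $Y$ and $g'$ from Lemma \ref{l:poi} with $y=1$. Define
\[
W_t=h_t+w_t,\qquad w_t=\phi\,\big(\theta h_t^{1/(1+\alpha)}+h_tY\big).
\]
Since $h'=-\psi_\infty(h)$, we have $\partial_tw\ge-\kappa_\infty h^\alpha w$. So the forcing of $W$ is at least
\[
\psi_0(W)-\psi_\infty(h)-\kappa_\infty h^\alpha w-h\phi k+h(\phi g-\beta).
\]
On $K$ this is at least $h-o(h)$. Outside $K$ it is non-negative, because
\[
\psi_\infty(h+w)-\psi_\infty(h)\ge\max\{\psi_\infty(w),(1+\alpha)\kappa_\infty h^\alpha w\}\ge\tfrac\alpha{1+\alpha}\psi_\infty(w)+\kappa_\infty h^\alpha w .
\]
Hence $W_t$ has non-negative forcing for $t\ge t_0$, say. By \eqref{scal}, so does $\lambda W_t$ for every $\lambda\ge1$.

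Taking $\lambda$ large, we get $v_{1+t}\le\lambda W_{t_0+t}$, so $\|v_t\|\to0$. Thus $v_{t_1}\le h_{t_0}\le W_{t_0}$ for some $t_1$, and then $v_{t_1+t}\le W_{t_0+t}$ for all $t$. It follows that $\limsup h_t^{-1/(1+\alpha)}\|v_t\|\le\theta\|\phi\|$. Let $\theta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3} in cases (I) and (II)}
We first verify the hypotheses of Proposition \ref{p:main}. If $d\ge4$, then $\nu(\phi^{1+\alpha})=\int\phi^{2+\alpha}dx<\infty$, and this has been done above.

Let $d=3$, so that $\phi\asymp(1+|x|)^{-1}$. Since $\beta\le B$, we have $\Sigma(s)\le\nu(BP_s\phi)\le Cs^{-1/2}$. Also, by Newton's formula for radial potentials, $\int_0^\infty P_s(\phi^{1+\alpha}\one_{\{|\cdot|\le r\}})ds\le Cr^{2-\alpha}\phi$ for $r\ge1$. Hence
\begin{equation}\label{d3}
\ell(t)\le Ct^{-1/2},\qquad\|U(\phi^\alpha\one_{\{|\cdot|\le r\}})\|\le Cr^{2-\alpha}.
\end{equation}
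Outside $K$, the inequality $F_{a_t}>a_t/t$ implies $|x|\le Ca_t/h_t$.

In case (I), take $D_t=K$. As $\gamma_0<1+\alpha$, the function $\Psi_K$ is regularly varying with index $\gamma_0$. So (C1) and (C2) hold. The ratio $a_t/h_t$ has index $(\gamma_0-1)/(\alpha\gamma_0)$, which is less than $1/2$ because $\gamma_0<\gamma_*$. This gives (C4). The integral in (C3) is at most
\[
Ca_t^{1+\alpha}\int_{|x|\le Ca_t/h_t}\frac{dx}{(1+|x|)^{2+\alpha}}\le Ch_t\,\frac{(a_t/h_t)^2\log t}{t}=o(h_t).
\]

In case (II), $\alpha=1$, $\gamma=2$ almost everywhere, and $h_t=1/(\kappa_\infty t)$. Take $D_t=\{|x|\le\sqrt t/\log t\}$. Then $h_t\sqrt t/\log t=o(a_t)$, $a_t\sqrt t/\log t\to0$ and $t^{-1/2}=o(h_t/a_t)$. With \eqref{d3}, these give (C1) and (C4). Next,
\[
\hn(F_{\theta a_t}\one_{D_t})=\theta^2a_t^2\int_{D_t}\kappa\phi^3dx\sim2\pi\kappa_\infty\theta^2a_t^2\log t=4\pi\theta^2h_t,
\]
which is (C2). The integral in (C3) is over a subset of $\{\sqrt t/\log t<|x|\le C\sqrt{t/\log t}\}$. So it is at most $Ca_t^2\log\log t=o(h_t)$.

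Now let $f\ge0$ be bounded and continuous, and put $f_t=h_tf(\cdot/\sqrt t)$. By scaling, $V^\infty_sf_t=h_t(\mathcal V_{s/t}f)(\cdot/\sqrt t)$. So Lemma \ref{l:bg}(4) gives \eqref{test} with $G=\mathcal V_1f(0)$. Since $\|v_t\|\le Ca_t$, Proposition \ref{p:main} gives part (1) of the theorem, and \eqref{ratio}, for every $\mu$.

We can write $\mathcal V_1f(0)=\int(1-e^{-w(f)})Q(dw)$, where $Q$ is the canonical measure of super-Brownian motion at time $1$. Its total mass is $\lim_{\lambda\to\infty}\mathcal V_1\lambda=1$. Thus $1-(\mathcal V_1f(0))^{1/\gamma_0}$ is the Laplace functional of a sum of $N$ independent samples from $Q$. This proves part (2).

For part (3), \eqref{close} and Lemma \ref{l:bg}(2) give
\[
\big|h_t^{-1}V_{st}f_t(\sqrt t\,y)-\mathcal V_sf(y)\big|\le C\,(1+a_t/h_t)\,(\sqrt t\,|y|)^{2-d}.
\]
The right side tends to $0$ uniformly on the support of $\mu$. Indeed, $a_t/h_t=o(\sqrt t)$ if $d=3$, and $a_t/h_t$ has index at most $1/\gamma_0<1$ if $d\ge4$.\qed

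\subsection{Proof of Theorem \ref{t3} in case (III)}
Put
\[
\bar a_t=h_t\sqrt t,\qquad\phi_t(y)=\sqrt t\,\phi(\sqrt t\,y).
\]
Then $\bar a_t\to0$, $\phi_t(y)\asymp(t^{-1/2}+|y|)^{-1}$, and $\phi_t(y)\to1/|y|$. From the definitions of $\gamma_*$ and $\Lambda$,
\begin{equation}\label{Lam}
\Psi_K(u\bar a_t)/h_t\to\Lambda u^{\gamma_0}\quad\text{locally uniformly in }u\ge0 .
\end{equation}
The proof rests on two propositions, which are proved afterwards.

\begin{prop}\label{p:rough}
For large $t$, $v_t\le C(h_t+\bar a_t\phi)$.
\end{prop}

\begin{prop}\label{p:conv}
Let $0\le g_t\le C(1+|\cdot|)$, and suppose that $g_t\to g$ almost everywhere. Define
\[
u^t_s(y):=\frac{V_{st}f_t(\sqrt t\,y)}{h_t\phi_t(y)},\qquad f_t:=h_t(\phi_tg_t)(\cdot/\sqrt t).
\]
Then $u^t_s\le C(1+|\cdot|)$ on bounded time intervals. Equation \eqref{lim} has a unique non-negative solution $u[g]$ obeying such a bound, and $u^t\to u[g]$ locally uniformly on $(0,\infty)\times\R^3$.
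\end{prop}

For bounded continuous $f\ge0$, take $g_t=f/\phi_t$. Since $h_t\phi_t(x/\sqrt t)=\bar a_t\phi(x)$, Proposition \ref{p:conv} gives
\begin{equation}\label{pt}
\bar a_t^{-1}V_t\big(h_tf(\cdot/\sqrt t)\big)(x)\to u_1[\,|\cdot|f\,](0)\,\phi(x),\qquad x\in\R^3 .
\end{equation}
Taking $f=\theta$ and letting $\theta\to\infty$, we get $\liminf v_t/\bar a_t\ge A\phi$. So $A<\infty$ by Proposition \ref{p:rough}. For $g=\theta|\cdot|$ and small $\theta$, the first term of \eqref{lim} at $(s,y)=(1,0)$ is a positive multiple of $\theta$, while the others are $O(\theta^{\gamma_0})$. So $A>0$.

For the upper bound, fix $\delta,\eta\in(0,1/2)$ and put $t'=(1-\delta)t$. By Proposition \ref{p:rough}, there is $\theta=\theta(\delta,\eta)$ such that, for large $t$,
\[
v_{\delta t}\le\theta h_{t'}+C_\delta\bar a_t\phi\,\one_{\{|\cdot|\le\eta\sqrt t\}} .
\]
Therefore
\[
v_t\le V_{t'}(\theta h_{t'})+C_\delta\bar a_t\phi\,\Pp_\cdot(|\xi_{t'}|\le\eta\sqrt t).
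\]
By \eqref{g2} below, the last probability is at most $C\eta$. So \eqref{pt} gives
\[
\limsup_{t\to\infty}v_t/\bar a_t\le\big((1-\delta)^{1/2-1/\alpha}A+C_\delta\eta\big)\phi .
\]
Letting $\eta\downarrow0$ and then $\delta\downarrow0$, we get $v_t/\bar a_t\to A\phi$. Since $\|v_t\|\le C\bar a_t$, part (1) of the theorem follows.

As in \eqref{ratio}, we also obtain the convergence of the Laplace functionals in part (2). Moreover,
\[
u_1[\,|\cdot|f\,](0)\le\int q_1(0,z)f(z)|z|^{-1}dz,
\]
and the right side is the integral of $f$ against a finite measure. Applying this to small constants, and to continuous functions vanishing on large balls, shows that the conditional laws of $X^{(t)}_1$ are tight. So they converge. The limit is almost surely non-zero by the definition of $A$.

For part (3), the Markov property expresses the joint Laplace functional of $X^{(t)}_{s_1},\dots,X^{(t)}_{s_n}$ by iterating $V$. Apply Proposition \ref{p:conv} at each stage, with $g_t$ equal to $f/\phi_t$ plus the function $u^t$ from the previous stage. The limit is the corresponding iterate of $f\mapsto u_s[\,|\cdot|f\,]/|\cdot|$, and tightness follows as above. Finally, Proposition \ref{p:rough} gives, uniformly in $\theta$,
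\[
-\log E[e^{-\theta\|Y_s\|}]\le C\int\big(s^{-1/\alpha}+s^{1/2-1/\alpha}|y|^{-1}\big)\,\mu(dy).
\]
The right side tends to $0$ as $s\to\infty$. Hence $P(Y_s\ne0)\to0$.\qed

\begin{proof}[Proof of Proposition \ref{p:rough}]
Let $\eta>0$ be small, and define $\lambda$ by $\lambda^\alpha\eta^{2-\alpha}=1$. Put
\[
y=\lambda\bar a_t,\qquad k=\kappa_\infty(y\phi)^\alpha\one_{\{x\notin K:\,|x|\le\eta\sqrt t\}},\qquad g=Bv^0_{t/2}/\phi .
\]
For large $t$ we have $\hn(k)\asymp\eta^{-1}t^{-1/2}$, and $\|Uk\|\le C$ by \eqref{d3}. The constants here do not depend on $\eta$. Thus $y\hn(k)\asymp\lambda\eta^{-1}h_t$, which exceeds $\hn(g)=O(h_t)$ if $\eta$ is small.

By \eqref{splitv}, we can apply Lemma \ref{l:up} with $f=v_{3t/4}$, $w=v^0_{t/2}$, $M=M(t/4)$ and $r=t/4$. With Lemma \ref{l:dec} and \eqref{d3}, it gives
\[
M(t)\le C\lambda\bar a_t+\big(C\sqrt\eta+o(1)\big)M(t/4).
\]
The ratio $\bar a_{t/4}/\bar a_t$ is constant. Fixing $\eta$ small enough and iterating, we get $M(t)=O(\bar a_t)$. Now use \eqref{splitv} and Lemma \ref{l:bg}(1).
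\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conv}]
Let $q^t_s(y,z)$ be the transition density of the rescaled spine $\xi_{st}/\sqrt t$ with respect to $\phi_t(z)^2dz$. Its properties are collected in Lemma \ref{l:hk}. We work on a bounded time interval. Rescaling the equation for $V$ gives
\begin{equation}\label{pre}
\begin{split}
u^t_s(y)={}&\int q^t_s(y,z)g_t(z)\phi_t(z)^2dz\\
&-\frac1\alpha\int_0^s\!\!\int_{\sqrt tz\notin K}q^t_{s-r}(y,z)u^t_r(z)^{1+\alpha}\phi_t(z)^{2+\alpha}\,dz\,dr\\
&-\frac1{h_t}\int_0^s\!\!\int_Kq^t_{s-r}\Big(y,\frac x{\sqrt t}\Big)\,\psi_0\Big(x,\bar a_t\phi(x)u^t_r\Big(\frac x{\sqrt t}\Big)\Big)\,\nu(dx)\,dr .
\end{split}
\end{equation}

Step 1: bounds. By \eqref{g2}, the first term is at most $C(1+|y|)$, and hence so is $u^t_s(y)$. Since $\alpha<1$, \eqref{g2} also gives
\begin{equation}\label{kato}
\int q^t_s(y,z)\big(1+|z|+|z|^{-\alpha}\big)\phi_t(z)^2dz\le Cs^{-\alpha/2}(1+|y|).
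\end{equation}
So the $dr$-integrand in the second term of \eqref{pre} is at most $C(s-r)^{-\alpha/2}(1+|y|)$.

For $s-r\ge1/t$, the $dr$-integrand in the third term, including the factor $1/h_t$, is at most $C(s-r)^{-1/2}$ by \eqref{g1} and \eqref{Lam}. The remaining times form an interval of length at most one before rescaling. They contribute at most $\|F_{C\bar a_t}\|/\bar a_t=o(1)$.

Consequently, any time interval of length $\delta$ contributes at most $C\sqrt\delta\,(1+|y|)+o(1)$ to the two nonlinear terms.

Step 2: compactness. Restart \eqref{pre} at a time $s_0>0$. For $s\in[s_0+\delta,s_0+2\delta]$, Step 1 gives
\[
u^t_s(y)=\int q^t_{s-s_0}(y,z)u^t_{s_0}(z)\phi_t(z)^2dz+O\big(\sqrt\delta\,(1+|y|)\big)+o(1).
\]
By \eqref{g2} and the locally uniform convergence $q^t\to q$, the integral is asymptotically equicontinuous in $(s,y)$. Since $\delta$ is arbitrary, every sequence $t\to\infty$ has a subsequence along which $u^t$ converges locally uniformly to a continuous function $u$.

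Step 3: the limit equation. The first two terms of \eqref{pre} converge to those of \eqref{lim} by dominated convergence, using \eqref{g2}. In the third term, Step 1 lets us discard $r<\delta$ and $r>s-\delta$. On the remaining interval, $q^t_{s-r}(y,x/\sqrt t)\to q_{s-r}(y,0)$ and $u^t_r(x/\sqrt t)\to u_r(0)$, uniformly in $r$ and $x\in K$. So \eqref{Lam} shows that $u$ solves \eqref{lim}.

Step 4: uniqueness. Let $u$ and $u'$ be two solutions with the stated bound, and put $d_s=\sup_y|u_s(y)-u'_s(y)|/(1+|y|)$. Then
\[
|u_r^{1+\alpha}-u_r'^{\,1+\alpha}|(z)\,|z|^{-\alpha}\le Cd_r\big(1+|z|+|z|^{-\alpha}\big).
\]
The estimate \eqref{kato} passes to the limit $t\to\infty$, and $q_s(y,0)\le Cs^{-1/2}$. Hence $d_s\le C\int_0^s(s-r)^{-1/2}d_r\,dr$. As $d$ is bounded, iteration gives $d=0$. Thus all subsequential limits agree.
\end{proof}

\appendix
\section{}
\subsection{Examples}\label{s:ex}
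Let $\xi$ be conservative and transient, and let $\beta$ vanish outside $K$. If $\phi>0$ is bounded, $P^\beta_t\phi=\phi$ and $P_t\phi\to0$, then the spine spends infinite time in $K$. Indeed, $\Pp_\cdot(\tau_1>t)=P^{\beta-B}_t\phi/\phi\le P_t\phi/\phi$ when $b\ge\|\beta\|$.

\begin{exa}
On $\R^3$, take $\beta=\frac{\pi^2}4\one_{\{|x|<1\}}$. Then $\phi(x)=\sin(\pi|x|/2)/|x|$ for $|x|<1$, and $\phi(x)=1/|x|$ otherwise. With $\psi_0(x,z)=z^2$, the survival probability is asymptotic to $\mu(\phi)\sqrt{2/(t\log t)}$. With $\psi_0(x,z)=z^{1+\alpha}$ and $\alpha<1$, it has order $t^{1/2-1/\alpha}$.
\end{exa}

\begin{exa}
If $\xi$ is $m$-symmetric, we can take $\nu=\phi m$. By Lemma \ref{l:bg}(1), Theorem \ref{t2}(1) and (2) then apply to every critical $\beta$ as soon as $\Gamma\in L^{2+\alpha}(m)$. This covers the continuous-time simple random walk on $\mathbb Z^d$ for $d\ge4$, and Brownian motion on hyperbolic spaces. It also covers the isotropic stable process of index $a$ on $\R^d$ when $(2+\alpha)(d-a)>d$.
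\end{exa}

\begin{exa}
On $\R$, let $\xi$ have generator $f''+2f'$. Choose the multiple $\beta$ of $\one_{[-1,1]}$ for which $d^2/dx^2+\beta$ has top eigenvalue $1$, with eigenfunction $g\asymp e^{-|x|}$. Then $\phi=e^{-x}g$, $\nu=e^xg\,dx$ and $\nu(\phi^{1+\alpha})<\infty$, so Theorem \ref{t2} applies. Outside $[-1,1]$ the spine has constant drift towards the origin, so it is exponentially ergodic. Hence intrinsic ultracontractivity in \cite{RSS} cannot be weakened to exponential ergodicity of the spine.
\end{exa}

\subsection{Analytical results}
Let $d=3$. The spine is the diffusion with Dirichlet form $\int|\nabla f|^2\phi^2dx$ on $L^2(\hn)$, and $\phi^2\asymp(1+|x|)^{-2}$.

We use two published results. First, a weight on $\R^n$, $n\ge2$, comparable to $(1+|x|)^a$ with $a>-n$ satisfies volume doubling and the Poincar\'e inequality on all balls \cite{GS}. Second, these two properties imply the parabolic Harnack inequality at all scales \cite{Stu}. Consequently, non-negative solutions of the heat equation of the spine satisfy scale-invariant interior H\"older estimates. Moreover, its symmetric heat kernel with respect to $\hn$ is at most
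\[
C\,\hn\big(\{w:|w-z|<\sqrt s\}\big)^{-1}e^{-|y-z|^2/(Cs)} .
\]

The limit \eqref{q} is the point-interaction kernel, and the convergence of resonant potentials to a point interaction is classical \cite{AGHH}; see also \cite{CKMV}. We include a proof of the form that we need.

\begin{lem}\label{l:hk}
For $t\ge1$ and $s>0$,
\begin{align}
q^t_s(y,z)&\le C\big(t^{-1/2}+|z|+\sqrt s\big)^2s^{-3/2}e^{-|y-z|^2/(Cs)},\label{g1}\\
q^t_s(y,z)\phi_t(z)^2&\le C\big(1+s|z|^{-2}\big)s^{-3/2}e^{-|y-z|^2/(Cs)} .\label{g2}
\end{align}
Moreover, $q^t\to q$ locally uniformly on $(0,\infty)\times\R^3\times\R^3$.
\end{lem}
\begin{proof}
The ball of centre $z$ and radius $r$ has $\hn$-measure comparable to $r^3(1+|z|+r)^{-2}$. So \eqref{g1} is the rescaled Gaussian bound, and \eqref{g2} follows from it. The H\"older estimates and symmetry make $(q^t)$ locally equicontinuous.

Let $\tilde q$ be a subsequential limit. It is continuous and symmetric, and $\int\tilde q_s(y,z)|y|^{-2}dy=1$ by \eqref{g2}. Duhamel's formula for $P^\beta$, after rescaling, reads
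\[
\phi_t(y)\phi_t(z)q^t_s(y,z)=p_s(y,z)+\phi_t(z)\int_0^s\!\!\int_Kp_{s-r}\Big(y,\frac x{\sqrt t}\Big)q^t_r\Big(\frac x{\sqrt t},z\Big)\beta(x)\,\nu(dx)\,dr .
\]
For $y,z\ne0$ the integrand is uniformly bounded for large $t$. Since $\nu(\beta)=4\pi$, we obtain
\begin{equation}\label{duh}
\tilde q_s(y,z)=|y||z|\,p_s(y,z)+4\pi|y|\int_0^sp_{s-r}(y,0)\,\tilde q_r(0,z)\,dr .
\end{equation}
Integrating against $|y|^{-2}dy$ gives
\[
1=\operatorname{erf}\Big(\frac{|z|}{2\sqrt s}\Big)+4\pi\int_0^s\frac{\tilde q_r(0,z)}{\sqrt{\pi(s-r)}}\,dr .
\]
So the Laplace transform of $s\mapsto\tilde q_s(0,z)$ is $e^{-\sqrt\lambda|z|}/(4\pi\sqrt\lambda)$. The last term of \eqref{duh} then has Laplace transform $e^{-\sqrt\lambda(|y|+|z|)}/(4\pi\sqrt\lambda)$. This is the transform of the last term of \eqref{q}. Hence $\tilde q=q$.
\end{proof}

\end{document}
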